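# A Greedy Algorithm for Deadline-Scheduling with Chain Precedences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of sequencing jobs on one machine, subject to precedence constraints that form disjoint chains, so as to minimize the total penalty of the jobs that miss their deadlines. Efsandiari, Hajiaghyi, Könemann, Mahini, Malec and Sanità [ESA, 2015] gave an $O(\log k)$-approximation, where $k$ is the number of distinct deadlines. Their proof uses two exponential-size linear programs, the ellipsoid method and randomized rounding. We give a short proof that uses none of these: a deterministic greedy algorithm achieves the ratio $2H_k\le 2+2\ln k$.

We also show that the logarithm is necessary unless P = NP.

## 1 Introduction

An instance of *deadline scheduling with chain precedences* consists of $n$ jobs to be run without preemption on one machine. Job $j$ comes with three non-negative integers: a processing time $p_j$, a deadline $d_j$ and a penalty $w_j$. The jobs are partitioned into directed paths, and a schedule is *feasible* if it runs the jobs of each path in order. A job is *late* if it completes after its deadline. We seek a feasible schedule whose late jobs have the least total penalty. The problem is written $1|\text{chains}|\sum w_jU_j$, and as in [7] we call it pDLS.

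Without precedences the problem is NP-hard [11] but has a fully polynomial approximation scheme [9]. Chains make it strongly NP-hard, already for unit processing times and penalties [14]. The main theorem of Efsandiari et al. [7] is an efficient randomized $O(\log k)$-approximation for instances with $k$ distinct deadlines, and theirs is the only proof of it that we know. We prove it in a slightly stronger form. Let $H_k=1+\frac12+\dots+\frac1k$.

**Theorem 1.1.** *There is a deterministic polynomial-time $2H_k$-approximation algorithm for pDLS instances with $k$ distinct deadlines.*

Like the algorithm of [7], ours meets every deadline whenever that is possible.

The proof in [7] starts from a configuration LP with exponentially many variables and constraints. It passes to a second LP, applies the ellipsoid method with a relaxed separation oracle, and lifts the result to a cross-free point of the first LP. That point is filtered, scaled and rounded at random, and the analysis uses the inequalities of Bernstein and Bhatia–Davis.

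Our algorithm instead grows a set $L$ of jobs that are allowed to be late. Every deadline that is still overloaded bids for having work moved past it, and the bids rise over time. When the bids pay for a set of jobs on one path, these jobs join $L$. A deadline that is no longer overloaded withdraws its unspent bids. The analysis rests on two facts: a deadline that bids for time $T$ spends at most $2T$, and $q$ deadlines cannot all bid for longer than $\mathrm{OPT}/q$. The only outside result needed is that minimum cuts can be computed in polynomial time.

The ingredients have three sources. First, the sets $F_i(X)$ below are unions of the canonical suffixes of [7]. Lemma 3.4(a) is a normalized form of the knapsack-cover inequality of [7], which builds on Carr et al. [3] (see also [12]). The rule that turns $L$ into a schedule is the classical tightening of deadlines along precedences [13]. We prove all of these facts here.

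Second, the factor 2 comes from treating the last purchase separately, as Carnes and Shmoys [2] do for minimum knapsack. Fielbaum, Morales and Verschae [8] extended that argument to items made of ordered segments, and our bidding rates are truncated as theirs are. Related primal-dual algorithms handle scheduling without precedences [4], and precedence-constrained covering with a ratio that depends on the width of the order [15].

Third, simultaneous bidding with withdrawal is the mechanism that Jain et al. [10] use for facility location, and the harmonic sum is that of greedy set cover [5]. Our contribution is to combine this mechanism with knapsack-cover rates, which handles all $k$ deadlines at once.

The authors of [7] ask whether their guarantee can be improved, and show that their own rounding scheme cannot do much better. In Appendix A, which is not needed for Theorem 1.1, we show that only the constant can be improved.

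**Theorem 1.2.** *Unless P = NP, pDLS has no polynomial-time $(1-\delta)\ln k$-approximation for any fixed $\delta>0$.*

## 2 Notation

Let $J$ be the set of jobs and $\mathcal P$ the set of paths. We write $j\preceq h$ if $j=h$ or if $j$ comes before $h$ on a path. A *suffix* of a path is a possibly empty final segment of it. The distinct deadlines are $D_1<\dots<D_k$, and we refer to them by their indices $i\in[k]$. For $X\subseteq J$, we let $p(X)$ and $w(X)$ be the total processing time and the total penalty of $X$. Finally, $\Gamma=p(J)$, and $\mathrm{OPT}$ is the penalty of an optimal schedule.

## 3 A covering formulation

We begin by describing which sets of jobs can serve as the late ones. If job $j$ completes after time $D_i$, then every job in

$$B_{ij}:=\{h\succeq j \;:\; d_h\le D_i\}$$

is late. This motivates the following definition.

**Definition 3.1.** For $X\subseteq J$ and $i\in[k]$, let

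$$F_i(X):=\{j\in J: B_{ij}\subseteq X\},\qquad r_i(X):=\Gamma-D_i-p(F_i(X)).$$

The set $X$ *covers* deadline $i$ if $r_i(X)\le0$. It is a *cover* if it covers every deadline.

Thus $F_i(X)$ holds the jobs that may complete after $D_i$ when only the jobs of $X$ may be late, and $r_i(X)$ is the overload that remains at $D_i$. The set $J$ is a cover. Since $B_{ij}$ lies on the path of $j$ and shrinks as $j$ moves forward, we have the following.

**Observation 3.2.** *If $X\subseteq Y$, then $F_i(X)\subseteq F_i(Y)$. For each path $P$, the set $P\cap F_i(X)$ is a suffix of $P$ that depends only on $P\cap X$.*

**Lemma 3.3.** *The late jobs of a feasible schedule form a cover. Conversely, given a cover $X$, one can efficiently find a feasible schedule whose late jobs all lie in $X$.*

*Proof.* Let $X$ be the set of late jobs of a feasible schedule. For each $j\notin F_i(X)$ there is an on-time job $h\succeq j$ with $d_h\le D_i$, so $j$ completes by time $D_i$. Hence $\Gamma-p(F_i(X))\le D_i$.

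Conversely, let $X$ be a cover, and put $d'_j=\min\{d_h:h\succeq j,\ h\notin X\}$, where $\min\emptyset=\infty$. These values do not decrease along a path. Running the jobs without idle time in order of $d'_j$, with ties broken consistently with $\preceq$, is therefore feasible. The jobs with $d'_j\le D_i$ are exactly those outside $F_i(X)$, so they all complete by time $\Gamma-p(F_i(X))\le D_i$. They include every job $j\notin X$ with $d_j=D_i$. ∎

It therefore suffices to find a cover of small penalty. We need two more notions.

**Bids.** Let $y=(y_{ij})_{i\in[k],\,j\in J}$ be a non-negative array. We read $y_{ij}$ as the amount that deadline $i$ offers for having job $j$ moved past it. Allowing the jobs of $X$ to be late then earns

$$y_i[X]:=\sum_{j\in F_i(X)}y_{ij}\quad\text{from deadline }i,\qquad\text{and}\qquad y[X]:=\sum_{i\in[k]}y_i[X]\quad\text{in total.}$$

We use this bracket notation for any non-negative array. For all $X,Y\subseteq J$,

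$$y[X\cup Y]+y[X\cap Y]\ \ge\ y[X]+y[Y].\tag{1}$$

Indeed, a set $B_{ij}$ contained in one of $X,Y$ is contained in their union, and one contained in both is also contained in their intersection.

**Rates.** Each set $L\subseteq J$ determines a non-negative array $a^L$ of rates at which bids will rise. Take a deadline $i$ not covered by $L$ and a path $P$. List the jobs of $P\setminus F_i(L)$ from last to first as $j_1,j_2,\dots$, and set

$$a^L_{ij_\ell}:=s_\ell-s_{\ell-1},\qquad\text{where } s_0:=0,\quad s_\ell:=\min\Big\{1,\ \frac{p_{j_1}+\dots+p_{j_\ell}}{r_i(L)}\Big\}.$$

All other entries of $a^L$ are zero. In particular, $a^L[L]=0$.

For any $X\subseteq J$, the suffix $P\cap F_i(X)$ meets the list $j_1,j_2,\dots$ in an initial segment. The rates therefore telescope, and for every $i$ not covered by $L$ we get

$$a^L_i[X]=\sum_{P\in\mathcal P}\min\Big\{1,\ \frac{p\big(P\cap(F_i(X)\setminus F_i(L))\big)}{r_i(L)}\Big\}.\tag{2}$$

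**Lemma 3.4.** *Suppose that $L$ does not cover $i$.*

*(a) If $X$ covers $i$, then $a^L_i[X]\ge1$.*

*(b) If $Y\supseteq L$ does not cover $i$, and $X$ lies within one path, then $a^L_i[Y\cup X]\le2$.*

*Proof.* (a) We have $p(F_i(X)\setminus F_i(L))\ge r_i(L)-r_i(X)\ge r_i(L)$, so the fractions in (2) sum to at least 1. Either none of them is truncated, or some term of (2) equals 1.

(b) Since $F_i(L)\subseteq F_i(Y)$, we have $p(F_i(Y)\setminus F_i(L))=r_i(L)-r_i(Y)<r_i(L)$. Hence $a_i^L[Y]<1$. Adding $X$ to $Y$ changes at most one term of (2), and each term lies in $[0,1]$. ∎

## 4 Building a cover

Call a set $X$ *tight* if $y[X]=w(X)$. The algorithm raises the bids until a new set becomes tight, and then adds that set to $L$.

> Start with $L:=\emptyset$ and $y:=0$. While $L$ is not a cover, do the following.
>
> 1. **Choose** a set $X$ that attains
> $$\varepsilon:=\min\Big\{\frac{w(X)-y[X]}{a^L[X]}\ :\ X\subseteq P\text{ for some }P\in\mathcal P,\ \ a^L[X]>0\Big\}.\tag{R}$$
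> 2. **Raise** the bids: $y:=y+\varepsilon a^L$.
> 3. **Buy** the set: $L:=L\cup X$.
> 4. **Withdraw** unspent bids: for each deadline $i$ that has just become covered, set $y_{ij}:=0$ for all $j\notin F_i(L)$.
>
> Return the schedule that Lemma 3.3 builds from $L$.

Problem (R) always has a candidate. By Lemma 3.4(a) applied to $J$, some rate $a^L_{ij}$ is positive, and then $a^L[P]>0$ for the path $P$ containing $j$. Also, $a^L[X]>0=a^L[L]$ implies $X\not\subseteq L$. So $L$ grows in every iteration, and there are at most $n$ iterations.

If some feasible schedule has no late jobs, then $\emptyset$ is a cover, and the algorithm returns such a schedule at once.

**Lemma 4.1.** *Throughout the algorithm, $y\ge0$, every $Z\subseteq J$ satisfies $y[Z]\le w(Z)$, and $L$ is tight.*

*Proof.* The claims hold initially. Suppose that they hold at the start of an iteration, so that $\varepsilon\ge0$.

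By the choice of $\varepsilon$, Step 2 makes $X$ tight and preserves $y[Z]\le w(Z)$ for every $Z$ within one path. Each $B_{ij}$ lies within one path, so an arbitrary $Z$ satisfies $y[Z]\le\sum_P y[Z\cap P]\le w(Z)$. The set $L$ stays tight because $a^L[L]=0$.

Step 3 keeps $L$ tight, since (1) gives

$$y[L\cup X]\ \ge\ y[L]+y[X]-y[L\cap X]\ \ge\ w(L)+w(X)-w(L\cap X)\ =\ w(L\cup X).$$

Step 4 only lowers entries to zero, and none of these entries is counted in $y[L]$. ∎

Let $L_t$ be the set $L$ at the start of iteration $t$, and let $X_t$ and $\varepsilon_t$ be the choices made in that iteration. Since $L$ only grows, deadline $i$ is uncovered at the start of exactly the iterations $1,\dots,\tau_i$, for some $\tau_i\ge0$. Its *bidding time* is

$$T_i:=\varepsilon_1+\dots+\varepsilon_{\tau_i}.$$

Deadline $i$ withdraws nothing before Step 4 of iteration $\tau_i$. So immediately after Step 2 of any iteration $\tau\le\tau_i$,

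$$y_i[Z]=\sum_{t=1}^{\tau}\varepsilon_t\,a_i^{L_t}[Z]\qquad\text{for all }Z\subseteq J.\tag{3}$$

The next two lemmas follow by inserting the two parts of Lemma 3.4 into (3).

**Lemma 4.2.** *At termination, $y_i[L]\le2T_i$ for every deadline $i$.*

*Proof.* If $\tau_i=0$, then deadline $i$ never bids. Otherwise let $\tau=\tau_i$ and $Z=L_\tau\cup X_\tau$. For each $t\le\tau$, Lemma 3.4(b) with $Y=L_\tau\supseteq L_t$ gives $a_i^{L_t}[Z]\le2$. By (3), $y_i[Z]\le2T_i$ after Step 2 of iteration $\tau$. Step 4 then erases every bid of $i$ that is not counted in $y_i[Z]$, and $i$ never bids again. ∎

**Lemma 4.3.** *List the deadlines as $i_1,\dots,i_k$ so that $\tau_{i_1}\ge\dots\ge\tau_{i_k}$. Then $T_{i_q}\le\mathrm{OPT}/q$ for every $q\in[k]$.*

*Proof.* Let $L^*$ be the set of late jobs of an optimal schedule, which is a cover by Lemma 3.3. Let $\tau=\tau_{i_q}$. If $\tau=0$, then $T_{i_q}=0$. Otherwise consider the moment after Step 2 of iteration $\tau$. By (3) and Lemma 3.4(a), each $i\in\{i_1,\dots,i_q\}$ has $y_i[L^*]\ge\varepsilon_1+\dots+\varepsilon_\tau=T_{i_q}$. Lemma 4.1 now gives

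$$q\,T_{i_q}\le y[L^*]\le w(L^*)=\mathrm{OPT}.\qquad∎$$

**Corollary 4.4.** *The algorithm returns a feasible schedule of penalty at most $2H_k\cdot\mathrm{OPT}$.*

*Proof.* By Lemma 3.3, the schedule is feasible and has penalty at most $w(L)$. By Lemmas 4.1–4.3,

$$w(L)=\sum_{i\in[k]}y_i[L]\ \le\ 2\sum_{q=1}^kT_{i_q}\ \le\ 2H_k\cdot\mathrm{OPT}.\qquad∎$$

## 5 Solving problem (R)

It remains to carry out Step 1 efficiently. We use bisection together with the standard minimum-cut construction for selection problems, due to Rhys [16] and Balinski [1].

**Lemma 5.1.** *The algorithm can be implemented in polynomial time.*

*Proof.* **Testing a value.** Fix a rational $\lambda\ge0$, and let $z=y+\lambda a^L$. Since $y[X]\le w(X)$, a subset $X$ of a path $P$ is a candidate in (R) with ratio below $\lambda$ exactly when $w(X)-z[X]<0$.

To minimize $w(X)-z[X]$ over $X\subseteq P$, build a network with a source, a sink, a node for each pair $(i,j)\in[k]\times P$, and a node for each job $h\in P$. Its arcs are:

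- from the source to $(i,j)$, with capacity $z_{ij}$;
- from $(i,j)$ to each $h\in B_{ij}$, with infinite capacity;
- from $h$ to the sink, with capacity $w_h$.

Among the cuts whose source side has job set $X$, the least capacity is obtained by placing on that side exactly the pairs with $B_{ij}\subseteq X$. This capacity is $w(X)-z[X]$ plus a constant independent of $X$. So one minimum cut per path either finds a candidate with ratio below $\lambda$ or shows that none exists.

**Finding the minimum.** Multiply $w$, $y$ and $a^L$ by a common denominator, and let $K$ be the larger of the resulting integers $w(J)$ and $a^L[J]$. All ratios in (R) lie in $[0,K]$, and distinct ratios differ by at least $1/K^2$. Bisection on $\lambda$ therefore finds an exact minimizer after $O(\log (K+1))$ tests.

**Size of the numbers.** In a given iteration, let $Q\le\Gamma^k$ be the product of the integers $r_i(L)$ over the uncovered deadlines. Then $Qa^L$ is integral. As every rate is at most 1, the number $N=Q\,a^L[X]$ is a positive integer of value at most $kn\Gamma^k$. Step 2 adds

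$$\big(w(X)-y[X]\big)\cdot\frac{Qa^L_{ij}}{N}$$

to $y_{ij}$, so it multiplies a common denominator of $y$ by $N$. Hence $y$ always has a common denominator of at most $(kn\Gamma^k)^n$. Its entries are at most $y[J]\le w(J)$. All numbers, including $K$, thus have polynomially many bits. ∎

Corollary 4.4 and Lemma 5.1 together prove Theorem 1.1.

## A Tightness of the logarithmic factor

We prove Theorem 1.2 by a reduction from unweighted set cover. Dinur and Steurer [6] showed that, for every fixed $\delta>0$, it is NP-hard to approximate set cover on a universe of size $k$ within a factor $(1-\delta)\ln k$.

*Proof of Theorem 1.2.* Take $m$ sets whose union is $[k]$. Let $M=m+1$ and $D_i=mM^k-M^{k-i+1}$. For each set $S$, define a non-increasing sequence by $g_S(0)=M^k$ and

$$g_S(i)=\begin{cases}M^{k-i+1}&\text{if }i\in S,\\ M^{k-i}&\text{if }i\in[k]\setminus S.\end{cases}$$

Create a path $(S,1)\preceq\dots\preceq(S,k)\preceq(S,*)$ with the following data:

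- Job $(S,i)$ has processing time $g_S(i-1)-g_S(i)$, deadline $D_i$ and penalty $m$.
- Job $(S,*)$ has processing time $g_S(k)$, deadline $D_1$ and penalty 1.

The instance has $k$ distinct deadlines and polynomial encoding length, and $\Gamma=mM^k$.

For a subfamily $\mathcal C$, let $X=\{(S,*):S\in\mathcal C\}$. The set $F_i(X)$ consists of the jobs that come after $(S,i)$ on the paths with $S\in\mathcal C$. Hence

$$r_i(X)=M^{k-i+1}-\sum_{S\in\mathcal C}g_S(i).$$

Since $mM^{k-i}<M^{k-i+1}$, this is non-positive exactly when some member of $\mathcal C$ contains $i$. So $X$ is a cover exactly when $\mathcal C$ is a set cover.

By Lemma 3.3, a set cover of size $c$ gives a schedule of penalty at most $c$. Conversely, take a feasible schedule of penalty $c$. If $c<m$, then only jobs of the form $(S,*)$ are late, and they give a set cover of size $c$. If $c\ge m$, the whole family is a set cover of size at most $c$. The reduction therefore preserves approximation ratios. ∎

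The reduction uses exponentially large processing times, written in binary. It leaves open whether instances with unit processing times admit a better ratio.
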